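# The Siciak–Zakharyuta theorem for convex sets of exponents, at every point of ℂⁿ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb R^n_+$ be compact and convex. For $0\in S$, Magnússon, Sigurðardóttir and Sigurðsson proved that the weighted extremal functions $V^S_{E,q}$ and $\log\Phi^S_{E,q}$ agree off the coordinate hyperplanes if and only if the rational points are dense in $S$. We express $\log\Phi^S_{E,q}$ as a plurisubharmonic envelope at every point of $\mathbb C^n$ and for every $S$. It follows that the two functions agree on a coordinate stratum if and only if the rational points are dense in the corresponding face of $S$. We also prove that $V^S_{E,q}$ is always lower semicontinuous on $\mathbb C^n$, which was an open problem.

## 1. Introduction

### Setting

Throughout, $S\subset\mathbb R^n_+$ is a nonempty compact convex set. We do not assume $0\in S$. The constant $-\infty$ counts as plurisubharmonic (psh). We write $\varphi_A(\xi)=\sup_{s\in A}\langle s,\xi\rangle$ and extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. Exponentials and products of vectors are taken coordinatewise, and $\mathbb T^n$ is the unit torus.

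With $|z|^s=\prod_j|z_j|^{s_j}$ and $0^0=1$, put
$$H_S(z)=\sup_{s\in S}\log|z|^s,\qquad h_S(z)=\sup_{s\in S\cap\mathbb Q^n}\log|z|^s .$$
The function $e^{H_S}$ is lower semicontinuous, as a supremum of continuous functions. It is upper semicontinuous because $(s,z)\mapsto|z|^s$ is and $S$ is compact. So $H_S$ is psh, and it is the logarithmic supporting function of [MSS]. The function $h_S$ need not be upper semicontinuous, and we do not regularize it.

Let $\mathcal L^S$ be the class of psh functions $u$ on $\mathbb C^n$ with $u\le H_S+c_u$ for some constant $c_u$. Let $\mathcal P^S_m$ be the span of the monomials $z^\alpha$, $\alpha\in mS\cap\mathbb N^n$.

A *weight* on a nonempty closed set $E\subset\mathbb C^n$ is a lower semicontinuous function $q:E\to\mathbb R\cup\{+\infty\}$ such that $H_S-q\to-\infty$ as $|z|\to\infty$ in $E$. It is *admissible* if, in addition, $\{q<\infty\}$ is not pluripolar. Put
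$$\mathcal U=\{u\in\mathcal L^S:u\le q\text{ on }E\},\qquad V=V^S_{E,q}=\sup_{u\in\mathcal U}u,$$
$$\Phi_m=\sup\{|p|^{1/m}:p\in\mathcal P^S_m,\ |p|\le e^{mq}\text{ on }E\},\qquad \Phi=\Phi^S_{E,q}=\limsup_{m\to\infty}\Phi_m .$$
Since $\Phi_{km}\ge\Phi_m$, we have $\Phi=\sup_m\Phi_m$. Clearly $\log\Phi\le V$.

### Previous results

For the standard simplex, $V=\log\Phi$ is the theorem of Zakharyuta [Za] and Siciak [Sic]. Bayraktar, Hussung, Levenberg and Perera [BHLP] stated it for neighbourhoods $S$ of $0$ in $\mathbb R^n_+$. According to [MSSS], their proof covers only lower sets.

The best general result is [MSS, Theorem 1.1]: *if $0\in S$ and $q$ is admissible, then $V=\log\Phi$ on $\mathbb C^{*n}$ if and only if $S\cap\mathbb Q^n$ is dense in $S$.*

That theorem also asserts that the equality extends to $\mathbb C^n$ when $V$ is lower semicontinuous, and [MSS] poses the problem of deciding when $V$ is. Lower semicontinuity is known on $\mathbb C^{*n}$ [MSSS]. Snorrason [Sn] proved it on $\mathbb C^n$ when $S$ is a neighbourhood of $0$. He left open the general case, and the existence of continuous regularizations in $\mathcal L^S$.

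The asserted extension to $\mathbb C^n$ is false, so the coordinate hyperplanes need a different argument.

**Example 1.1.** Let $S$ be the tetrahedron with vertices $0$, $(1,\sqrt2,0)$, $(0,0,1)$, $(1,0,1)$. It has interior points, so its rational points are dense. For $E=\mathbb T^3$ and $q=0$, Lemma 2.1 below gives $V=H_S$, which is continuous, and $\log\Phi=h_S$. The only rational point of $S\cap\{s_3=0\}$ is $0$. Hence $V(t,1,0)=\log t$ and $\log\Phi(t,1,0)=0$ for $t>1$.

### New results

For $a,b\in\mathbb C^n$ and $\lambda\in\mathbb C$, write $(\lambda,b)\sim a$ if $\lambda^mp(b)=p(a)$ for all $m\ge1$ and all $p\in\mathcal P^S_m$. Define
$$u^\flat(a)=\inf\{\log|\lambda|+u(b):(\lambda,b)\sim a\}.$$
If $0\in S$, then necessarily $\lambda=1$. In that case $u^\flat(a)$ is the infimum of $u$ over the points that the polynomials cannot distinguish from $a$.

**Theorem A.** *For every $S$ and every weight $q$, at every point of $\mathbb C^n$,*
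$$\log\Phi^S_{E,q}=\sup\{u:\ u\text{ psh on }\mathbb C^n,\ u\le h_S+c_u,\ u\le q\text{ on }E\}=\sup_{u\in\mathcal U}u^\flat .$$

For $J\subset\{1,\dots,n\}$ put
$$\mathbb C^{*J}=\{z:z_j\ne0\iff j\in J\},\qquad S_J=\{s\in S:s_j=0\text{ for }j\notin J\}.$$

**Theorem B.**

1. *If $S_J\cap\mathbb Q^n$ is dense in $S_J$ (which may be empty), then $V=\log\Phi$ on $\mathbb C^{*J}$ for every weight.*
2. *Otherwise $V-\log\Phi$ is unbounded above on $\mathbb C^{*J}$ for every admissible weight.*

*Thus, for an admissible weight, $V=\log\Phi$ on all of $\mathbb C^n$ if and only if the rational points are dense in every $S_J$.*

The case $J=\{1,\dots,n\}$ contains the theorem of [MSS]. Part 1 requires nothing of the other faces of $S$, or of $S$ itself. The condition holds for all $J$ if, for example, $S$ is a neighbourhood of $0$, a rational polytope, or a convex body meeting the coordinate hyperplanes only at $0$.

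**Theorem C.** *Every $u\in\mathcal L^S$ is the decreasing limit of functions $u_j\in\mathcal L^S$ that are continuous from $\mathbb C^n$ to $[-\infty,\infty)$, and finite if $0\in S$. For every weight, $V$ is lower semicontinuous on $\mathbb C^n$.*

**Corollary D.** *Let $q$ be admissible, and suppose that the upper regularization satisfies $V^*\le q$ on $E$. Then $e^V$ is continuous and $\log\Phi=V^\flat$ on $\mathbb C^n$. If also $0\in S$ and the rational points are dense in every $S_J$, then $\Phi_m\to e^V$ locally uniformly on $\mathbb C^n$.*

### Method and tools

We do not use the theorem of [MSS]. The ring $\bigoplus_m\mathcal P^S_m$ is in general not finitely generated. We work on its space of characters, which is a union of possibly infinitely many complex tori. The main step (Proposition 4.1) transfers a function in $\mathcal L^S$ to a lower semicontinuous function on this space that is psh on each torus. A maximum principle (Proposition 5.1) then completes the proof.

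Several ingredients are borrowed. Homogenization goes back to Siciak, and character spaces of semigroups to Arens and Singer [AS]. The use of Rossi's principle for psh functions is classical; compare [GS]. The convolution in §2 comes from [MSSS], and [Sn] reduced its continuity to the $L^1$ convergence that we prove there.

Besides elementary facts, we use the following results.

**(K)** Kiselman's minimum principle [Ki]. If $g(z,w)$ is psh on $\mathbb C^k\times\mathbb C^l$ and independent of $\operatorname{Im}w$, then $\inf_wg(z,w)$ is psh.

**(R)** Rossi's local maximum principle, together with Shilov's idempotent theorem ([Ros], [Ga, Chapter III]). Let $\mathcal A$ be a uniform algebra on $X$ with maximal ideal space $\mathcal M$, and let $\Omega\subset\mathcal M\setminus X$ be open and nonempty. Then $\partial\Omega\ne\emptyset$, and $|g|\le\max_{\partial\Omega}|g|$ on $\Omega$ for all $g\in\mathcal A$.

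**(S)** Siciak's theorem [Kl, §5.2]. The functions of the classical Lelong class that are $\le0$ on a fixed non-pluripolar set are locally uniformly bounded above.

## 2. Growth and regularization

**Lemma 2.1.** *If $q$ is admissible, there is a constant $C$ with*
$$H_S-C\le V\le H_S+C,\qquad h_S-C\le\log\Phi\le h_S+C .$$
*For $E=\mathbb T^n$ and $q=0$ one can take $C=0$.*

*Proof.* The function $H_S-q$ is bounded above on $E$, say by $C$. The competitors $H_S-C$ and $e^{-mC}z^\alpha$ give the lower bounds.

Some set $\{q\le k\}$ is non-pluripolar, and $\mathcal L^S$ lies in a multiple of the Lelong class. By (S) we may enlarge $C$ so that $u\le C$ on $\mathbb T^n$ for all $u\in\mathcal U$. For $\xi,\theta\in\mathbb R^n$, the subharmonic function
$$\tau\mapsto u(e^{\tau\xi+i\theta})-\varphi_S(\xi)\operatorname{Re}\tau$$
is bounded above on $\operatorname{Re}\tau\ge0$ and is at most $C$ on the imaginary axis. By Phragmén–Lindelöf it is at most $C$ at $\tau=1$. So $u\le H_S+C$ on $\mathbb C^{*n}$, hence on $\mathbb C^n$.

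If $p$ competes for $\Phi_m$, then $|p|\le e^{mC}$ on $\mathbb T^n$. Its $O(m^n)$ coefficients are therefore bounded by $e^{mC}$. Thus $\log\Phi_m\le h_S+C+o(1)$. ∎

Call $u\in\mathcal L^S$ *tame* if $H_S-c\le u\le H_S+c$ for some $c$, and $\zeta\mapsto u(e^\zeta)$ is smooth and globally Lipschitz on $\mathbb C^n$.

**Proposition 2.2.** *Every $u\in\mathcal L^S$ is the decreasing limit of tame functions $u_j$ with $e^{u_j}$ continuous on $\mathbb C^n$. If $u\in\mathcal U$ and $\varepsilon>0$, then $u_j-\varepsilon\in\mathcal U$ for large $j$.*

*Proof.* Let $\chi\ge0$ be smooth and radial, with integral $1$ and support in the unit ball of $\mathbb C^n$. Put
$$v_j=\max(u,H_S-j),\qquad u_j(z)=\int_{\mathbb C^n}v_j(e^{w/j}z)\chi(w)\,dw,$$
where $dw$ is Lebesgue measure. Then $u_j$ is psh. For any psh $v$, the function $w\mapsto v(e^wz)$ is psh, so its means over spheres about $0$ decrease to $v(z)$ as the radius shrinks. Hence $u_j\searrow u$.

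With $R=\max_S|s|$ we have
$$H_S(z)-R|w|\le H_S(e^wz)\le H_S(z)+R|w|.\tag{2.1}$$
So $H_S-j-R\le u_j\le H_S+c'$, with $c'$ independent of $j$. The function $u_j\circ\exp$ is a mollification of $v_j\circ\exp$, which is the sum of a Lipschitz function and a bounded function. Hence $u_j$ is tame.

*Continuity.* Fix $j$, and let $z_k\to a\in\mathbb C^{*J}$. If $H_S(a)=-\infty$, then $u_j(z_k)\to-\infty=u_j(a)$. Otherwise put
$$g_k(w)=v_j(e^wz_k),\qquad g(w)=v_j(e^wa),\qquad D=\{w:|\operatorname{Re}w_l|\le1,\ |\operatorname{Im}w_l|\le\pi\text{ for all }l\}.$$
By (2.1), $g$ is locally bounded and the $g_k$ are uniformly bounded on $D$ for large $k$. Upper semicontinuity gives $\limsup g_k\le g$, so $\int_D(g_k-g)^+\to0$.

Replace the coordinates of $z_k$ outside $J$ by $0$. For large $k$ the resulting point is $e^{\omega_k}a$, with $\omega_k\to0$. The submean inequality in the variables outside $J$ gives
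$$\int_Dg_k\ge\int_Dg(w+\omega_k)\,dw\longrightarrow\int_Dg .$$
Therefore $\int_D|g_k-g|=2\int_D(g_k-g)^+-\int_D(g_k-g)\to0$. The rescaled kernel is bounded and supported in $D$, so $u_j(z_k)\to u_j(a)$.

Finally, let $u\in\mathcal U$. The sets $\{z\in E:u_j-q\ge\varepsilon\}$ are closed, and they are bounded because $u_j\le H_S+c'$. They decrease and have empty intersection, so they are eventually empty. ∎

**Proof of Theorem C.** The first assertion follows from Proposition 2.2, since $H_S\ge0$ when $0\in S$. The proposition also shows that $V$ is the supremum of the continuous members of $\mathcal U$. ∎

## 3. Two lemmas on periodic psh functions

Put $d=n+1$, number the coordinates of $\mathbb C^d$ from $0$ to $n$, and write $\zeta=\xi+i\theta$. Let $B\subset\{s\in\mathbb R^d:s_0=1\}$ be nonempty, compact and convex. Let $\mathcal F(B)$ be the class of real-valued, Lipschitz, $2\pi i\mathbb Z^d$-periodic psh functions $f$ on $\mathbb C^d$ such that $f(\xi+i\theta)-\varphi_B(\xi)$ is bounded above. Their Fourier coefficients are
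$$f_\kappa(\xi)=(2\pi)^{-d}\int_{[0,2\pi]^d}f(\xi+i\theta)e^{-i\langle\kappa,\theta\rangle}d\theta,\qquad\kappa\in\mathbb Z^d .$$

A subspace $W\subset\mathbb R^d$ is *rational* if it is spanned by integer vectors. Then $T_W=W^\perp/(W^\perp\cap2\pi\mathbb Z^d)$ is a compact torus. Using its normalized Haar measure, put
$$A_Wf(\zeta)=\int_{T_W}f(\zeta+i\eta)\,d\eta,\qquad Q_Wf(\zeta)=\inf_{\eta\in W^\perp}A_Wf(\zeta+\eta).$$

The operator $A_W$ preserves $\mathcal F(B)$ and does not increase Lipschitz constants. It keeps the coefficients $f_\kappa$ with $\kappa\in W$ and deletes the others. In particular $A_{W'}A_W=A_{W'}$ when $W'\subset W$.

The function $Q_Wf$ is invariant under $W^\perp_{\mathbb C}+2\pi i\mathbb Z^d$, where $W^\perp_{\mathbb C}=W^\perp+iW^\perp$. It is either Lipschitz or identically $-\infty$, and it is psh by (K).

**Lemma 3.1.** *Let $f\in\mathcal F(B)$ be smooth, with $|f(\xi+i\theta)-\varphi_B(\xi)|\le c$ everywhere. Then*
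$$|\langle\kappa,\xi\rangle|\,|f_\kappa(\xi)|\le4c\qquad\text{for all }\kappa\in\mathbb Z^d,\ \xi\in\mathbb R^d .$$

*Proof.* We may assume $\ell=|\langle\kappa,\xi\rangle|>0$. Put $g(t)=f_\kappa(t\xi)$ and $\mu(t)=f_0(t\xi)-t\varphi_B(\xi)$. Then $|g|\le c$ and $|\mu|\le c$ for $t\ge0$.

The Laplacian of $\tau\mapsto f(\tau\xi+i\theta)$ at a real point $t$ is a nonnegative function of $\theta$. Its mean is $\mu''(t)$ and its $\kappa$-th Fourier coefficient is $g''(t)-\ell^2g(t)$. Hence
$$|g''-\ell^2g|\le\mu''.$$
Since $\mu$ is convex and bounded on $[0,\infty)$, we have $\mu'\le0$ and $\mu'(1/2)\ge2(\mu(1/2)-\mu(0))\ge-4c$. So $\int_{1/2}^{3/2}\mu''\le4c$. Integration by parts gives
$$g(1)=\frac{g(1/2)+g(3/2)}{2\cosh(\ell/2)}-\int_{1/2}^{3/2}\frac{\sinh\big(\ell(\frac12-|t-1|)\big)}{2\ell\cosh(\ell/2)}\,\big(g''(t)-\ell^2g(t)\big)\,dt .$$
Thus $|g(1)|\le c/\cosh(\ell/2)+2c/\ell\le4c/\ell$. ∎

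**Lemma 3.2.** *Let $f\in\mathcal F(B)$, let $W$ be rational, and suppose that $W'=\operatorname{span}(B\cap W\cap\mathbb Q^d)$ is not $\{0\}$. Then $A_Wf\ge Q_{W'}f$.*

*Proof.* We use induction on $\dim W+\dim B$. Replacing $f$ by $A_Wf$ changes neither side, so assume $f=A_Wf$. Let $L=\operatorname{span}B$, and let $\operatorname{ri}B$ be the relative interior of $B$. At least one of the following cases occurs.

*Case 1: $W\not\subset L$.* For $\nu\in L^\perp$, the function $\tau\mapsto f(\zeta+\tau\nu)$ is subharmonic and bounded above on $\mathbb C$, hence constant. So $f_\kappa=0$ unless $\kappa\in W\cap L$. Thus $f=A_{W_1}f$, where $W_1=\operatorname{span}(W\cap L\cap\mathbb Z^d)\subsetneq W$. Replacing $W$ by $W_1$ does not change $W'$, so the induction hypothesis applies.

*Case 2: $W\subset L$ and $W\cap\operatorname{ri}B\ne\emptyset$.* The cone $\{ts:t>0,\ s\in\operatorname{ri}B\}$ is open in $L$, so it contains a nonempty open subset of $W$. The rational points of that subset span $W$. Dividing each by its zeroth coordinate gives points of $B\cap W\cap\mathbb Q^d$. So $W'=W$, and the inequality is trivial.

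*Case 3: $W\cap\operatorname{ri}B=\emptyset$.* By separation [Roc, Theorem 11.2] there is $\nu\in W^\perp$ with $\langle s,\nu\rangle<0$ on $\operatorname{ri}B$. The set $B_1=B\cap\nu^\perp$ satisfies $\dim B_1<\dim B$ and $B_1\cap W=B\cap W\neq\emptyset$. By compactness,
$$\varphi_B(\xi+t\nu)\searrow\varphi_{B_1}(\xi)\qquad\text{as }t\to+\infty.$$

The subharmonic function $\tau\mapsto f(\zeta+\tau\nu)$ is independent of $\operatorname{Im}\tau$. So it is convex in $t=\operatorname{Re}\tau$. It is bounded above for $t\ge0$, hence nonincreasing. Put $f^\nu=\lim_{t\to+\infty}f(\cdot+t\nu)\le f$. Since $\nu\in W'^\perp$, monotone convergence gives
$$A_{W'}f^\nu(\zeta+\eta)=\lim_{t\to\infty}A_{W'}f(\zeta+\eta+t\nu)\ge Q_{W'}f(\zeta)\qquad(\eta\in W'^\perp).$$
If $f^\nu\equiv-\infty$, this shows $Q_{W'}f\equiv-\infty$, and we are done. Otherwise $f^\nu\in\mathcal F(B_1)$ and $A_Wf^\nu=f^\nu$. The induction hypothesis and the last display then give
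$$f\ge f^\nu\ge Q_{W'}f^\nu\ge Q_{W'}f.\qquad∎$$

## 4. The character space

From now on $B=\{1\}\times S$ and
$$M=\mathbb R_+B\cap\mathbb Z^d=\{0\}\cup\{(m,\alpha):m\ge1,\ \alpha\in mS\cap\mathbb N^n\}.$$
Let $Y$ be the set of maps $y:M\to\mathbb C$ with $y(0)=1$ and $y(\alpha+\beta)=y(\alpha)y(\beta)$. Give it the topology of pointwise convergence, which is metrizable. Define a continuous map $\iota:\mathbb C^d\to Y$ by $\iota(x)(\alpha)=x^\alpha$.

Let $\mathbb C[M]$ be the ring of polynomials on $\mathbb C^d$ with exponents in $M$. Each $P=\sum c_\alpha x^\alpha\in\mathbb C[M]$ defines the continuous function $P(y)=\sum c_\alpha y(\alpha)$ on $Y$.

For $y\in Y$ put $W_y=\operatorname{span}\{\alpha\in M:y(\alpha)\ne0\}$. Let $o=\iota(0)$. It is the only point with $W_y=\{0\}$. A *logarithm* of $y$ is a point $\zeta\in\mathbb C^d$ such that $y(\alpha)=e^{\langle\alpha,\zeta\rangle}$ for all $\alpha\in M\cap W_y$.

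### Charts

Fix $y_0\ne o$, and put $W=W_{y_0}$, $r=\dim W$ and $\Lambda=W\cap\mathbb Z^d$. Choose a basis of $W$ consisting of elements of $M$ on which $y_0$ is nonzero, and let $\beta$ be its sum. Then
$$Y_\beta=\{y\in Y:y(\beta)\ne0\}$$
is an open neighbourhood of $y_0$.

For $\kappa\in\Lambda$ and large $N$, the lattice point $N\beta+\kappa$ is a positive combination of the basis, so it lies in $M$. For $y\in Y_\beta$ put
$$\gamma_y(\kappa)=y(N\beta+\kappa)/y(\beta)^N.\tag{4.1}$$
This does not depend on $N$. It defines a homomorphism $\Lambda\to\mathbb C^*$ that agrees with $y$ on $M\cap W$. Hence every $y\in Y_\beta$ has no zero on $M\cap W$ and satisfies $W_y\supset W$. We also see that $M\cap W$ generates the group $\Lambda$.

Choose a basis $\kappa_1,\dots,\kappa_r$ of $\Lambda$ and define
$$\Pi:Y_\beta\to\mathbb C^{*r},\quad\Pi(y)=(\gamma_y(\kappa_l))_l,\qquad\qquad\operatorname{ex}:\mathbb C^d\to\mathbb C^{*r},\quad\operatorname{ex}(\zeta)=(e^{\langle\kappa_l,\zeta\rangle})_l .$$
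The map $\Pi$ is continuous. It is injective on
$$O=\{y\in Y_\beta:W_y=W\}=\{y\in Y_\beta:y=0\text{ on }M\setminus W\},$$
which is a relatively closed subset of $Y_\beta$.

The map $\operatorname{ex}$ is a surjective holomorphic submersion. Since the $\kappa_l$ extend to a basis of $\mathbb Z^d$, its fibres are the cosets of $W^\perp_{\mathbb C}+2\pi i\mathbb Z^d$. Every logarithm $\zeta$ of a point $y\in Y_\beta$ satisfies $\operatorname{ex}(\zeta)=\Pi(y)$. For $y\in O$ this equation characterizes the logarithms. In particular the logarithms of $y_0$ exist and form one coset.

### Transferring a tame function to $Y$

Fix a tame $u$, with constant $c$, and put
$$\hat u(x_0,z)=\log|x_0|+u(z),\qquad f(\zeta)=\hat u(e^\zeta).$$
Then $f$ satisfies the hypotheses of Lemma 3.1. Define $\tilde u(o)=-\infty$ and, for $y\ne o$,
$$\tilde u(y)=Q_{W_y}f(\zeta),\qquad\zeta\text{ any logarithm of }y.$$
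This is well defined by the invariance of $Q_{W_y}f$.

Put $\rho(y)=\sup_{\alpha\in M\setminus\{0\}}\alpha_0^{-1}\log|y(\alpha)|$. We claim that
$$\rho-c\le\tilde u\le\rho+c\quad\text{on }Y.\tag{4.2}$$
Let $y\ne o$ have logarithm $\xi+i\theta$, and let $W=W_y$. The minimax theorem [Roc, Corollary 37.3.2] gives
$$\inf_{\eta\in W^\perp}\varphi_B(\xi+\eta)=\max_{s\in B}\inf_{\eta\in W^\perp}\langle s,\xi+\eta\rangle=\varphi_{B\cap W}(\xi).$$
The affine hull of $B\cap W$ is the rational affine space $W\cap\{s_0=1\}$. So rational points are dense in $B\cap W$, and $\varphi_{B\cap W}(\xi)=\rho(y)$. This proves (4.2) and shows that $\tilde u$ is finite off $o$.

In a chart as above, $Q_Wf$ is therefore finite, continuous, psh, and constant on the fibres of $\operatorname{ex}$. So there is a continuous psh function $F$ on $\mathbb C^{*r}$ with
$$Q_Wf=F\circ\operatorname{ex},\qquad\tilde u=F\circ\Pi\ \text{ on }O.\tag{4.3}$$

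**Proposition 4.1.** *The function $\tilde u$ is lower semicontinuous on $Y$.*

*Proof.* There is nothing to prove at $o$. Let $y_k\to y_0\ne o$, and use a chart at $y_0$, with $W=W_{y_0}$. We may assume that $y_k\in Y_\beta$ and that $\tilde u(y_k)$ converges in $[-\infty,\infty]$. Put $W_k=W_{y_k}$. By the definition of $Q_{W_k}$, there is a logarithm $\zeta_k=\xi_k+i\theta_k$ of $y_k$ with
$$A_{W_k}f(\zeta_k)\le\tilde u(y_k)+1/k.\tag{4.4}$$

For $\kappa\in\mathbb Z^d$, put $t_k(\kappa)=|\langle\kappa,\xi_k\rangle|$ if $\kappa\in W_k$, and $t_k(\kappa)=\infty$ otherwise. After passing to a diagonal subsequence, $t_k(\kappa)\to t(\kappa)\in[0,\infty]$ for every $\kappa$. The set $\{t<\infty\}$ is a subgroup of $\mathbb Z^d$, and it contains $\kappa$ whenever it contains a nonzero multiple of $\kappa$. So it equals $W_\infty\cap\mathbb Z^d$ for a rational subspace $W_\infty$.

For $\alpha\in M$ we have $t_k(\alpha)=\big|\log|y_k(\alpha)|\big|$. Thus $t(\alpha)<\infty$ exactly when $y_0(\alpha)\ne0$. It follows that
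$$\operatorname{span}(B\cap W_\infty\cap\mathbb Q^d)=\operatorname{span}(M\cap W_\infty)=W.$$
Lemma 3.2 and (4.3) give
$$A_{W_\infty}f(\zeta_k)\ge Q_Wf(\zeta_k)=F(\Pi(y_k))\longrightarrow\tilde u(y_0).\tag{4.5}$$

Now consider the periodic functions
$$g_k(\theta)=(A_{W_k}f-A_{W_\infty}f)(\xi_k+i\theta).$$
They are uniformly Lipschitz and bounded by $2c$. If $\kappa\in W_\infty$, then $\kappa\in W_k$ for large $k$, and the $\kappa$-th Fourier coefficient of $g_k$ vanishes. If $\kappa\notin W_\infty$, then by Lemma 3.1 that coefficient has modulus at most $4c/t_k(\kappa)$, which tends to $0$.

So every uniform limit point of $(g_k)$ is zero, and $g_k\to0$ uniformly by the Arzelà–Ascoli theorem. Together with (4.4) and (4.5), this gives $\lim\tilde u(y_k)\ge\tilde u(y_0)$. ∎

**Lemma 4.2.** *For $x\in\mathbb C^d$ and $W=W_{\iota(x)}$,*
$$\tilde u(\iota(x))=\inf\{\hat u(x'):\iota(x')=\iota(x)\}=\inf_{w\in W^\perp_{\mathbb C}}\hat u(e^wx).\tag{4.6}$$
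*In particular $\tilde u(\iota(t,a))=\log t+u^\flat(a)$ for $t>0$ and $a\in\mathbb C^n$.*

*Proof.* We first show that $\tilde u\circ\iota\le\hat u$. This is trivial if $M=\{0\}$. Otherwise, on $\mathbb C^{*d}$, it is Lemma 3.2 applied to the subspace $\mathbb R^d$. It extends to $\mathbb C^d$ by density, because $\tilde u\circ\iota$ is lower semicontinuous and $\hat u$ is upper semicontinuous.

Also $\iota(e^wx)=\iota(x)$ for $w\in W^\perp_{\mathbb C}$. So each term of (4.6) is at most the next one. It remains to bound the third by the first.

If $\iota(x)=o$, then $W^\perp_{\mathbb C}=\mathbb C^d$ and the third term is $-\infty$. Otherwise let $I=\{j:x_j\ne0\}$, so that $W$ lies in the coordinate subspace $\mathbb R^I$. Choose $\zeta$ with $e^{\zeta_j}=x_j$ for $j\in I$. It is a logarithm of $\iota(x)$. The submean inequality in the variables outside $I$ gives
$$A_{\mathbb R^I}f(\zeta+w)\ge\hat u(e^wx)\qquad(w\in\mathbb C^d).$$
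Since $A_W=A_WA_{\mathbb R^I}$, it follows that $A_Wf(\zeta+\eta)$ is at least the third term for every $\eta\in W^\perp$. This proves (4.6).

The last assertion holds because $\iota(t\lambda,b)=\iota(t,a)$ if and only if $(\lambda,b)\sim a$. ∎

## 5. A maximum principle on $Y$

For a nonempty compact set $X\subset Y$ put
$$\widehat X=\{y\in Y:|P(y)|\le\|P\|_X\text{ for all }P\in\mathbb C[M]\}.$$
Let $\mathcal A$ be the closure of $\mathbb C[M]$ in $C(X)$. Restricting characters to monomials identifies the maximal ideal space of $\mathcal A$, with its topology, with $\widehat X$. In particular $\widehat X$ is compact.

**Proposition 5.1.** *Let $u$ be tame. If $\tilde u\le0$ on $X$, then $\tilde u\le0$ on $\widehat X$.*

*Proof.* By (4.2), $|y(\alpha)|\le e^{c\alpha_0}$ for all $\alpha\in M$ and $y\in X$. The same bounds then hold on $\widehat X$. So $\tilde u\le2c$ on $\widehat X$.

Suppose that $Z=\{y\in\widehat X:\tilde u(y)>0\}$ is not empty. It is disjoint from $X$, and it is open in $\widehat X$ by Proposition 4.1.

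*Step 1: reduction to one torus.* Choose $y_0\in Z$ with $\dim W_{y_0}$ maximal, and take a chart at $y_0$. Every $y\in Y_\beta$ has $W_y\supset W_{y_0}$, so maximality gives
$$Z\cap Y_\beta\subset O .$$
On $\widehat X$ define
$$\psi(y)=\tilde u(y)+\varepsilon\big(\log|y(\beta)|-c\beta_0\big)\le\tilde u(y),$$
with $\varepsilon>0$ so small that $\psi(y_0)>0$. On $Y_\beta$, the function $y(\beta)$ is a Laurent monomial in $\Pi(y)$. By (4.3), there is therefore a continuous psh function $\Psi$ on $\mathbb C^{*r}$ with $\psi=\Psi\circ\Pi$ on $O\cap\widehat X$.

Put $\delta=\psi(y_0)/2$ and $D=\{y\in\widehat X:\psi(y)\ge\delta\}$. Then $D\subset Z\cap Y_\beta\subset O$. Since $\tilde u\le2c$, the modulus $|y(\beta)|$ is bounded away from $0$ on $D$. So the closure of $D$ lies in $Y_\beta$, and hence in $O\cap\widehat X$, where $\psi$ is continuous. Thus $D$ is compact. Its subset
$$D^\circ=\{y\in Z\cap Y_\beta:\psi(y)>\delta\}$$
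is open in $\widehat X$.

*Step 2: a local peak point.* Mollify $\Psi$ and add a small multiple of $|w|^2$. This gives a smooth strictly psh function $\Psi_1$ near $\Pi(D)$ with $|\Psi_1-\Psi|<\delta/2$ on $\Pi(D)$. Let $y_1$ maximize $\Psi_1\circ\Pi$ on $D$. Then $\psi(y_1)>\psi(y_0)-\delta=\delta$, so $y_1\in D^\circ$.

Put $w_1=\Pi(y_1)$. By Taylor's formula there are $\sigma>0$ and a holomorphic polynomial $R$ with $R(w_1)=0$ such that
$$\Psi_1(w)\ge\Psi_1(w_1)+\operatorname{Re}R(w)+\sigma|w-w_1|^2\qquad\text{near }w_1.$$
Put $G=e^{R\circ\Pi}$. Then $G(y_1)=1$. By the maximality of $y_1$ and the injectivity of $\Pi$ on $D$, we have $|G|<1$ at all other points of $D$ near $y_1$.

*Step 3: contradiction.* Choose an open neighbourhood $\Omega$ of $y_1$ in $\widehat X$ so small that
$$\overline\Omega\subset D^\circ,\qquad|G|<1\text{ on }\overline\Omega\setminus\{y_1\},\qquad|y(\beta)/y_1(\beta)-1|\le\tfrac12\text{ on }\overline\Omega.$$
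By the geometric series, $1/y(\beta)$ is a uniform limit on $\overline\Omega$ of elements of $\mathbb C[M]$. By (4.1), so are the components of $\Pi$, and hence so is $G$. Since $\Omega\cap X=\emptyset$, (R) gives
$$1=|G(y_1)|\le\max_{\partial\Omega}|G|<1,$$
a contradiction. ∎

## 6. Proofs of the main results

**Lemma 6.1.** *If $u\in\mathcal L^S$ and $u\le h_S+C$ on $\mathbb C^{*J}$, then $u^\flat=u$ on $\mathbb C^{*J}$.*

*Proof.* Let $a\in\mathbb C^{*J}$, $x=(1,a)$ and $W=W_{\iota(x)}$, and define $\hat u$ as in §4. Apply (4.6) to the tame functions $u_j\searrow u$ of Proposition 2.2, and take the infimum over $j$. This gives
$$u^\flat(a)=\inf_{w\in W^\perp_{\mathbb C}}\hat u(e^wx).$$
We have $\log|x_0|+h_S(z)=\rho(\iota(x_0,z))$. The points $e^wx$ with $w\in W^\perp_{\mathbb C}$ lie in $\mathbb C^*\times\mathbb C^{*J}$ and all have the same image under $\iota$. So the psh function $w\mapsto\hat u(e^wx)$ is bounded above on $W^\perp_{\mathbb C}$ by $h_S(a)+C$. By Liouville's theorem it is constant, equal to $u(a)$. ∎

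**Proof of Theorem A.** If $p$ competes for $\Phi_m$, then $\frac1m\log|p|$ competes for the middle expression. Every competitor $u$ for the middle expression lies in $\mathcal U$, and it satisfies $u=u^\flat$ by Lemma 6.1. So it remains to prove that
$$u^\flat(a)\le\log\Phi(a)\qquad(u\in\mathcal U,\ a\in\mathbb C^n).\tag{6.1}$$
The operation $\flat$ is monotone and commutes with adding constants. By Proposition 2.2 we may therefore assume that $u$ is tame. We may also assume that $\Phi(a)<\infty$.

Put
$$E'=\{(x_0,z):z\in E,\ |x_0|\le e^{-q(z)}\},\qquad X=\iota(E').$$
The set $X$ is compact. Indeed, $e^{-q}$ is upper semicontinuous, so the part of $E'$ over a compact subset of $E$ is compact. Moreover $|x_0^mz^\alpha|\le e^{m(H_S(z)-q(z))}$ on $E'$ for $(m,\alpha)\in M\setminus\{0\}$. So $\iota(x_0,z)\to o\in X$ as $|z|\to\infty$ in $E'$.

By Lemma 4.2, $\tilde u\circ\iota\le\hat u\le0$ on $E'$. Proposition 5.1 gives $\tilde u\le0$ on $\widehat X$.

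Let $t>0$ satisfy $t\Phi(a)<1$. We claim that $\iota(t,a)\in\widehat X$. Suppose that
$$P=p_0+\sum_{m\ge1}x_0^mp_m(z)\in\mathbb C[M],\qquad\|P\|_X\le1.$$
Then $|p_0|\le1$, and Cauchy's estimates in $x_0$ give $|p_m|\le e^{mq}$ on $E$. As $p_m\in\mathcal P^S_m$, we get $|p_m(a)|\le\Phi(a)^m$, and hence
$$|P(t,a)|\le(1-t\Phi(a))^{-1}.$$
Applying this to $P^k$ and letting $k\to\infty$ gives $|P(t,a)|\le1$. The claim follows by scaling $P$.

Lemma 4.2 now gives $\log t+u^\flat(a)\le0$. Letting $t\nearrow1/\Phi(a)\in(0,\infty]$ proves (6.1). ∎

**Proof of Theorem B.** On $\mathbb C^{*J}$, the functions $H_S$ and $h_S$ are the supporting functions of the convex sets $S_J$ and $\overline{S_J\cap\mathbb Q^n}$, evaluated at $(\log|z_j|)_{j\in J}$.

If these sets are equal, Lemma 6.1 gives $u^\flat=u$ on $\mathbb C^{*J}$ for every $u\in\mathcal U$. Theorem A then gives $V=\log\Phi$ there.

If they differ, separation and homogeneity show that $H_S-h_S$ is unbounded above on $\mathbb C^{*J}$. By Lemma 2.1, so is $V-\log\Phi$. ∎

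**Proof of Corollary D.** By Lemma 2.1, $V^*\in\mathcal L^S$. So $V^*\in\mathcal U$ and $V=V^*$. Theorem C gives the continuity of $e^V$. Since $V$ is the largest element of $\mathcal U$, Theorem A gives $\log\Phi=V^\flat$.

Under the additional hypotheses, $\Phi=e^V$ by Theorem B, and $q\ge H_S-C\ge-C$. By [MSSS, Proposition 2.2], if $0\in S$ and $q$ is bounded below, then $\Phi_m\to\Phi$ uniformly on every compact set on which $\Phi$ is continuous. ∎

## 7. The order of supremum and infimum in Theorem A

Without the hypothesis $V^*\le q$, the formula $\log\Phi=\sup_{u\in\mathcal U}u^\flat$ cannot be simplified to $\log\Phi=V^\flat$, even for a convex body and an admissible weight.

In $\mathbb R^4$ let
$$\beta=(1,1,1,0),\qquad\gamma=(\sqrt2,0,1,0),\qquad\alpha=(0,1,0,1),$$
and let $S$ be the convex hull of $0$, $\beta$, $\gamma$, $\gamma+\alpha$ and $(0,0,0,1)$. Let $E=\mathbb T^4$. Put $q=-1$ on the circle $\{(t,t^{-1},1,t):|t|=1\}$, and $q=0$ elsewhere. Take $a=(1,1,1,0)$.

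The linear form $s_1-s_2+s_4$ is nonnegative on $S$ and vanishes there exactly on the segment $[0,\beta]$. All rational points of $S\cap\{s_4=0\}$ lie on this segment. So for $p\in\mathcal P^S_m$, the function $p(t,t^{-1},1,t)$ is a polynomial in $t$ with constant term $p(a)$. The maximum principle gives $\log\Phi(a)\le-1$.

On the other hand, $(1,b)\sim a$ forces $b_1b_2b_3=1$ and $b_4=0$. For $0<\varepsilon\le1$, the function
$$\varepsilon\log\big(|z|^\gamma\,|z^\alpha-1|/2\big)$$
is at most $H_S$ and equals $-\infty$ on the circle, so it belongs to $\mathcal U$. It is finite at every such $b$. Letting $\varepsilon\to0$ gives $V(b)\ge0$. Hence $V^\flat(a)\ge0>\log\Phi(a)$.
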